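\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\vc}{\mathsf{vc}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\sat}{\mathsf{sat}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A Linear Lower Bound and Sublinear Algorithms\\ for Estimating the Longest Pattern-Free Subsequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The longest increasing subsequence (LIS) of an array is its longest subsequence that avoids the order pattern $(2,1)$. For constant $\epsilon$, its length can be estimated to within $\epsilon n$ with polylogarithmically many queries. We show that for almost every other pattern, no sublinear algorithm exists.

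Specifically, for all but an $O(1/k)$ fraction of the patterns $\pi$ of length $k$, estimating the length of the longest $\pi$-free subsequence to within $\epsilon_0n/k$ takes $\Omega(n/k)$ queries, where $\epsilon_0>0$ is an absolute constant. The bound holds for \emph{adaptive} algorithms, and even when the input is a permutation. The proof embeds a monotone expander of Bourgain and Yehudayoff in an array.

In contrast, $\pi$-freeness can be tested with $n^{o(1)}$ queries under any fraction of erasures. Pattern freeness thus separates erasure-resilient testing from tolerant testing by a gap of $n^{o(1)}$ against $\Omega(n)$, with all parameters constant. This answers the question of Raskhodnikova, Ron-Zewi, and Varma (2019) on whether a natural property separates the two models. Newman and Varma (2021) had obtained a polylogarithmic gap, for nonadaptive algorithms.

Finally, we show that monotone patterns of every length admit additive estimation with polylogarithmically many queries, on grids of every fixed dimension. In particular, the distance to monotonicity of a real-valued function on $[n]^d$ can be estimated in this way to any constant accuracy.
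\end{abstract}

\section{Introduction}

How much of an array must one read in order to tell how close it is to being sorted? The distance of an array from monotonicity is determined by the length of its longest increasing subsequence (LIS), and estimating this length is one of the basic problems in sublinear algorithms. After the early work in~\cite{PRR06,ACCL07}, Saks and Seshadhri~\cite{SS17} showed that $(1/\epsilon)^{O(1/\epsilon)}\log^{O(1)}n$ adaptive queries suffice for an additive error of $\epsilon n$. Multiplicative approximations for a short LIS were given in~\cite{RSSS19,MS21,NV21,ANSS22}. Newman and Varma~\cite{NV21} proved that nonadaptive algorithms with additive error $\epsilon n$ need $\log^{\Omega(\log(1/\epsilon))}n$ queries.

Monotonicity is the simplest property defined by a forbidden order pattern. A \emph{pattern} of length $k\ge2$ is a permutation $\pi$ of $[k]$. A \emph{copy} of $\pi$ in an array $A$ consists of indices $i_1<\dots<i_k$ such that $A[i_a]<A[i_b]$ exactly when $\pi(a)<\pi(b)$. An array with no copy is \emph{$\pi$-free}. Let $L_\pi(A)$ be the length of a longest $\pi$-free subsequence of $A$, so that $L_{(2,1)}$ is the LIS length. The exact computation of this quantity was studied by Albert et al.~\cite{Albert03}.

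The testing problem, which is to distinguish $L_\pi(A)=n$ from $L_\pi(A)\le(1-\epsilon)n$, was introduced by Newman, Rabinovich, Rajendraprasad, and Sohler~\cite{NRRS19} and studied further in~\cite{BC18,BCLW19,BLW22,NV24,CMV26}. With adaptivity, testing turns out to be easy for every fixed pattern: $n^{o(1)}$ queries suffice~\cite{NV24}.

Two questions remain. The first is whether adaptivity also makes \emph{estimation} easy for every pattern, as it does for the LIS. To our knowledge, no adaptive lower bound beyond $\Omega(\log n)$ was known for any pattern and any constant $\epsilon$. The second, due to Raskhodnikova, Ron-Zewi, and Varma~\cite{RRV19}, is whether some natural property is much harder to test in the presence of errors than in the presence of erasures. We answer both.

\smallskip
\textit{\textbf{A Linear Lower Bound for Almost All Patterns:}}
For almost every pattern $\pi$ and a suitable constant $\epsilon$, an algorithm that estimates $L_\pi$ to within $\epsilon n$ must read a constant fraction of the array, even if it is adaptive.

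\smallskip
\textit{\textbf{Sublinear Algorithms for Monotone Patterns:}}
The LIS is not the only exception. Polylogarithmically many queries suffice for monotone patterns of any fixed length, and the same algorithm works on $[n]^d$ for any fixed $d$. It gives an arbitrarily accurate additive approximation to the distance to monotonicity of real-valued functions on grids. The earlier algorithms that we know of for this task lose a multiplicative factor when $d\ge2$~\cite{ACCL07,FR10}.

\smallskip
\textit{\textbf{Separating Errors from Erasures:}}
The separation between erasure-resilient and tolerant testing in~\cite{RRV19} uses a property built for the purpose from error-correcting codes. For monotonicity, Newman and Varma~\cite{NV21} separated the nonadaptive versions of the two models, with complexities $O(\log n)$ and $\log^{\Omega(\log(1/\epsilon))}n$. We show that for almost every $\pi$, the complexities for $\pi$-freeness are $n^{o(1)}$ and $\Omega(n)$, with no restriction on the algorithms.

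\subsection{Discussion of Results and Overview of Techniques}

\subsubsection{Lower bound on the query complexity of adaptive estimation}

The lower bound applies to all patterns that satisfy three conditions.

\begin{definition}[Rigid pattern]\label{def:rigid}
A pattern $\pi$ of length $k$ is \emph{rigid} if there is an integer $2\le s<k/2$ such that the following hold, where $B=\{1,\dots,s\}\cup\{k-s+1,\dots,k\}$.
\begin{enumerate}
\item[(R1)] If each of $S\subseteq[k]$ and $\pi(S)$ is a union of at most two intervals, then $|S|\le s$ or $|S|\ge k-s$.
\item[(R2)] The sets $B$ and $\pi(B)$ are disjoint. Distinct elements of $\pi(B)$ differ by at least $s$, and so do distinct elements of $\pi^{-1}(B)$.
\item[(R3)] The pattern $\pi$ has an increasing subsequence of length $2s+3$.
\end{enumerate}
\end{definition}

All but an $O(1/k)$ fraction of the patterns of length $k$ are rigid. An explicit example is the permutation $i\mapsto(10i+50)\bmod 99$ of $\{0,\dots,98\}$. Both facts are proved in Lemma~\ref{lem:most}.

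\begin{theorem}\label{thm:lb}
There is an absolute constant $\epsilon_0>0$ such that the following holds for every rigid pattern $\pi$ of length $k$ and all sufficiently large $n$. Every randomized adaptive algorithm that, on arrays $A$ of length $n$, estimates $L_\pi(A)$ to within $\epsilon_0n/k$ with probability at least $2/3$, makes more than $\epsilon_0n/k$ queries. This holds even if $A$ is promised to be a permutation of $[n]$.
\end{theorem}

Linear lower bounds are known for estimating the minimum vertex cover of a bounded-degree graph, by the work of Bogdanov, Obata, and Trevisan~\cite{BOT02}. There, the input can be a random expanding graph. It is less clear how to fit such a graph into an array. The straightforward way is to draw its adjacency matrix in the plane, and to put a gadget at each $1$-entry. For a random graph, however, the gadgets themselves form copies of every short pattern, and these overwhelm the copies that we meant to create.

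We therefore need an expander whose adjacency matrix is a union of a constant number of monotone sequences. These are the \emph{monotone expanders}, whose existence is a deep theorem of Bourgain and Yehudayoff~\cite{BY13}. From such an expander we build a hard instance of vertex cover, and then reduce the number of monotone sequences to two.

The main new step is an exact embedding of this instance in an array. Each vertex becomes one point. Each edge becomes a tiny copy of $\pi$ from which the highest entry and the last entry are missing. The two endpoints of the edge supply these entries, one from far above and the other from far to the right. The sizes of the gadgets are chosen so that the rest of the array passes through a gadget in just one horizontal gap and one vertical gap. Rigidity then rules out every unintended copy of $\pi$, and the distance to $\pi$-freeness \emph{equals} the size of a minimum vertex cover. The idea of completing a copy by a distant entry that falls in a narrow gap of values appears in the nonadaptive testing lower bounds of~\cite{NRRS19,BC18}.

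Theorem~\ref{thm:lb} does not classify all patterns. In particular, it gives no new lower bound for the LIS itself, and we do not know the shortest pattern for which estimation needs $\Omega(n)$ queries.

\subsubsection{Algorithms for monotone patterns on grids}

For $f:[n]^d\to\R$, write $x\prec y$ if $x\le y$ in every coordinate and $f(x)>f(y)$. Let $L_h(f)$ be the largest size of a subset of $[n]^d$ that has no chain $x_0\prec x_1\prec\dots\prec x_h$. For $d=1$, this is $L_\pi$ with $\pi=(h+1,\dots,2,1)$; increasing patterns are handled by negating $f$. For $h=1$, the quantity $n^d-L_1(f)$ is the Hamming distance from $f$ to the nearest monotone function.

\begin{theorem}\label{thm:alg}
For all constants $d,h\ge1$ and $\epsilon\in(0,1)$, there is an algorithm that makes $(\log n)^{O(dh^2/\epsilon^2)}$ queries to $f:[n]^d\to\R$ and, with probability at least $2/3$, estimates $L_h(f)$ to within $\epsilon n^d$.
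\end{theorem}

We express $L_h(f)$ through the size of a maximum matching in a graph that may be dense. We then show that a subgraph of polylogarithmic degree has a matching that is almost as large, and apply a local algorithm of Yoshida, Yamamoto, and Ito~\cite{YYI12}. For $d=h=1$, the bound of~\cite{SS17} is better.

\subsubsection{Separating erasure-resilient testing from tolerant testing}

A $(\delta,\delta+\epsilon)$-\emph{tolerant tester}~\cite{PRR06} distinguishes arrays at Hamming distance less than $\delta n$ from a property from arrays at distance at least $(\delta+\epsilon)n$. An $\alpha$-\emph{erasure-resilient $\epsilon$-tester}~\cite{DRTV18} is given an array in which at most $\alpha n$ entries, at unknown locations, are erased. It accepts if some completion of the array has the property, and rejects if every completion is at distance at least $\epsilon n$ from it. Both kinds of testers must be correct with probability at least $2/3$.

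\begin{theorem}\label{thm:sep}
Let $\pi$ be a rigid pattern.
\begin{enumerate}
\item For every $\alpha\in[0,1)$ and every constant $\epsilon>0$, there is an $\alpha$-erasure-resilient $\epsilon$-tester for $\pi$-freeness that makes $n^{o(1)}$ queries.
\item There are constants $\delta,\epsilon>0$ such that every $(\delta,\delta+\epsilon)$-tolerant tester for $\pi$-freeness makes $\Omega(n)$ queries.
\end{enumerate}
\end{theorem}

The second part comes from the proof of Theorem~\ref{thm:lb}. The first part holds for all patterns and rests on the tester of Newman and Varma~\cite{NV24}, who point out that their basic tester handles erasures. To use only the statement of their theorem, we give a short black-box reduction that works for any fraction of erasures.

\subsection{Organization}
Section~\ref{sec:prelim} fixes notation and states the results that we use from the literature. Section~\ref{sec:lb} proves the lower bound. Section~\ref{sec:er} treats erasure-resilient testing, and Section~\ref{sec:alg} gives the algorithm for monotone patterns.

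\section{Notations and Preliminaries}\label{sec:prelim}

A finite set of points in the plane with distinct first coordinates defines an array: list the second coordinates from left to right. For an array $A$ of length $n$, let $\dist_\pi(A)=n-L_\pi(A)$. This is the smallest size of a set of indices that meets every copy of $\pi$. It is also the Hamming distance of $A$ from $\pi$-freeness~\cite{NV24}, because a deleted entry can be overwritten with the value of a neighboring surviving entry. We call $A$ \emph{$\epsilon$-far} if $\dist_\pi(A)\ge\epsilon n$.

An \emph{ordered graph} is a graph with vertex set $[M]$. We always write its edges as $uv$ with $u<v$. A set of edges is a \emph{queue} if it can be listed as $u_1v_1,u_2v_2,\dots$ with $u_1<u_2<\cdots$ and $v_1<v_2<\cdots$. (This is called a strict queue in the literature on graph layouts.) A \emph{$c$-queue graph} is an ordered graph whose edges are partitioned into $c$ queues. We write $G[W]$ for the subgraph induced on $W$, $\vc(G)$ for the size of a minimum vertex cover, and $\nu(G)$ for the size of a maximum matching.

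The \emph{interval tree} of $[n]$ has root $[n]$, and each of its intervals with more than one element is split into two halves whose sizes differ by at most one. It has $\ell=\lceil\log_2n\rceil+1$ levels.

Besides Dilworth's theorem and standard facts about expanders~\cite{HLW06}, we use three results.

\begin{theorem}[\cite{BY13}]\label{thm:BY}
There are constants $d_0\in\mathbb N$ and $\gamma_0>0$ such that for every sufficiently large $N$ there are strictly increasing partial maps $\psi_1,\dots,\psi_{d_0}$ from $[N]$ to $[N]$ with $|\bigcup_i\psi_i(S)|\ge(1+\gamma_0)|S|$ for every $S\subseteq[N]$ of size at most $N/2$.
\end{theorem}

\begin{theorem}[\cite{NV24}]\label{thm:NV}
For every fixed pattern $\pi$ and constant $\epsilon>0$, there is an algorithm that makes $n^{o(1)}$ queries and distinguishes $\pi$-free arrays from $\epsilon$-far arrays with probability at least $2/3$.
\end{theorem}

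\begin{theorem}[\cite{YYI12}]\label{thm:YYI}
Given adjacency-list access to a graph $G$ with $V$ vertices and maximum degree $\Delta$, one can estimate $\nu(G)$ to within $\eta V$, with probability at least $2/3$, using $\Delta^{O(1/\eta^2)}(1/\eta)^{O(1/\eta)}$ queries.
\end{theorem}

\section{A Linear Lower Bound for Adaptive Estimation}\label{sec:lb}

This section proves Theorem~\ref{thm:lb}. We first embed the vertex cover problem for induced subgraphs of $2$-queue graphs in arrays. We then construct hard instances of that problem.

\subsection{Embedding a $2$-Queue Graph in an Array}

Fix a rigid pattern $\pi$ of length $k$, with $s$ and $B$ as in Definition~\ref{def:rigid}. Let $t=\pi^{-1}(k)$ be the position of its highest entry. By (R2), $t\ne k$.

Let $G$ be a $2$-queue graph on $[M]$, and let $W\subseteq[M]$. We call the vertices in $W$ \emph{active}. The array $A(G,W)$ is defined by the following points.
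\begin{itemize}
\item Each vertex $w$ has a \emph{vertex point} $z_w$. It is $(w,-w)$ if $w$ is active, and $(w,-M-1-w)$ otherwise.
\item Each edge $uv$ has a \emph{scale} $\rho_{uv}=(10k)^{-(v-u)}$ and a \emph{cluster} of $k-2$ points,
\[
C_{uv}=\Big\{\big(u+\rho_{uv}(i-t),\ -v+\rho_{uv}(\pi(i)-\pi(k))\big):\ i\in[k]\setminus\{t,k\}\Big\}.
\]
\end{itemize}
We call $(u,-v)$ the \emph{center} of $C_{uv}$. In each coordinate, a point of $C_{uv}$ differs from the center by at least $\rho_{uv}$ and by less than $k\rho_{uv}\le1/10$.

The next claim describes the rest of the array as seen from one cluster. It also shows that no two points share a coordinate.

\begin{claim}\label{clm:gaps}
Let $uv$ be an edge with scale $\rho$. Call a number \emph{small} if its absolute value is less than $\rho$, and \emph{large} if its absolute value is more than $k\rho$. Let $z=(u+\xi,-v+\eta)$ be a point of the array outside $C_{uv}$.
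\begin{enumerate}
\item Each of $\xi,\eta$ is small or large, and they are not both small.
\item If $\xi$ is small and $\eta>0$, then $z=z_u$ and $u$ is active.
\item If $\eta$ is small and $\xi>0$, then $z=z_v$ and $v$ is active.
\end{enumerate}
\end{claim}
\begin{proof}
We have $|\xi|\ge9/10$ unless $z=z_u$ or $z\in C_{uv'}$ for some $v'\neq v$. If $z=z_u$, then $\xi=0$, and $\eta\ge1$ or $\eta\le-1$ according to whether $u$ is active or not. If $z\in C_{uv'}$ with $v'<v$, then $|\xi|\ge\rho_{uv'}\ge10k\rho$. If $z\in C_{uv'}$ with $v'>v$, then $|\xi|<k\rho_{uv'}\le\rho/10$ and $\eta\le-9/10$.

Likewise, $|\eta|\ge9/10$ unless $z=z_v$ with $v$ active, or $z\in C_{u'v}$ for some $u'\ne u$. In the first case, $\eta=0$ and $\xi\ge1$. If $u'>u$, then $|\eta|\ge10k\rho$. If $u'<u$, then $|\eta|<\rho/10$ and $\xi\le-9/10$. All three statements follow.
\end{proof}

\begin{lemma}\label{lem:embed}
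The copies of $\pi$ in $A(G,W)$ are exactly the sets $C_{uv}\cup\{z_u,z_v\}$, where $uv$ is an edge of $G[W]$. Consequently, $\dist_\pi(A(G,W))=\vc(G[W])$.
\end{lemma}
\begin{proof}
Let $uv$ be an edge with both endpoints active. The point $z_u$ lies directly above the center of $C_{uv}$, and $z_v$ lies directly to its right, both at distance at least $1$. They complete $C_{uv}$ to a copy of $\pi$, with $z_u$ as entry $t$ and $z_v$ as entry $k$.

Conversely, consider any copy of $\pi$, with points $p_1,\dots,p_k$ from left to right. For an edge $uv$, let $S_{uv}=\{i:p_i\in C_{uv}\}$. By Claim~\ref{clm:gaps}, a point of the array is in $C_{uv}$ if and only if its horizontal distance from the center is in $[\rho_{uv},k\rho_{uv}]$. The same is true for the vertical distance. So each of $S_{uv}$ and $\pi(S_{uv})$ is a union of at most two intervals. By (R1), $|S_{uv}|\le s$ or $|S_{uv}|\ge k-s$.

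Suppose that $|S_{uv}|\le s$ for every edge. Of any two clusters from the same queue, one lies entirely below and to the right of the other. An increasing sequence of points therefore meets at most one cluster from each queue. It also contains at most one active and one inactive vertex point. Hence every increasing subsequence of $\pi$ has length at most $2s+2$, contradicting (R3).

So there is an edge $uv$ with $|S_{uv}|\ge k-s$. Let $X=[k]\setminus S_{uv}$. Since the cluster has only $k-2$ points, $2\le|X|\le s$. For $i\in X$, write $p_i=(u+\xi_i,-v+\eta_i)$. If $\xi_i$ is large, then $X$ contains all positions before $i$ or all positions after $i$, and so $i\in B$. Similarly, if $\eta_i$ is large, then $\pi(i)\in B$. By (R2), these cannot both happen. By Claim~\ref{clm:gaps}, each $i\in X$ is therefore of one of two kinds:
\begin{itemize}
\item \emph{lateral}: $\xi_i$ is large, $\eta_i$ is small, and $i\in B$;
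\item \emph{vertical}: $\xi_i$ is small, $\eta_i$ is large, and $i\in\pi^{-1}(B)$.
\end{itemize}
If $i\ne i'$ were both lateral, every entry with value between $\pi(i)$ and $\pi(i')$ would have a small vertical offset and would be in $X$. This would give $|\pi(i)-\pi(i')|\le s-1$, contradicting (R2). In the same way, two vertical entries would have positions at distance at most $s-1$, again contradicting (R2). Thus $X$ consists of one lateral entry $i$ and one vertical entry $j$, and the copy contains all of $C_{uv}$.

Exactly $\pi(k)-1$ points of $C_{uv}$ lie below $p_i$, so $\pi(i)\in\{\pi(k),\pi(k)+1\}$. Since $i,k\in B$ and $s\ge2$, condition (R2) forces $i=k$. The points of the copy to the left of $p_j$ are then just $t-1$ points of $C_{uv}$, so $j=t$. In particular, $p_i$ is to the right of $p_j$ and below it, which gives $\xi_i>0$ and $\eta_j>0$. By Claim~\ref{clm:gaps}, $p_i=z_v$, $p_j=z_u$, and both $u$ and $v$ are active. This proves the first statement.

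A point of $C_{uv}$ lies in at most one copy, and that copy also contains $z_u$. So some smallest set meeting all copies consists of active vertex points only. Such sets are exactly the vertex covers of $G[W]$.
\end{proof}

Two queues are as good as any constant number. The construction in the next lemma is a variant of the unraveling of Kannan~\cite{Kannan85}, which was applied to monotone expanders by Dujmovi\'c, Sidiropoulos, and Wood~\cite{DSW16}. We leave every other layer without edges in order to control vertex covers.

\begin{lemma}\label{lem:unravel}
For every $c$-queue graph $G$ on $[M]$, there is a $2$-queue graph $G'$ on $[M']$, where $M'=(2c-1)M$, such that for every $W\subseteq[M]$,
\[
\vc(G'[W'])=\vc(G[W])+(c-1)M,\qquad\text{where } W'=W\cup\{M+1,\dots,M'\}.
\]
\end{lemma}
\begin{proof}
For $v\in[M]$ and $j\in[2c-1]$, let $v^j=(j-1)M+v$. The graph $G'$ contains the path $v^1,v^2,\dots,v^{2c-1}$ for each $v$. All edges of these paths have length $M$, so they form a queue. For each edge $uv$ in the $i$-th queue of $G$, the graph $G'$ also contains the edge $u^{2i-1}v^{2i-1}$. These edges form a second queue, since different values of $i$ use disjoint intervals of vertices. Passing to $G'[W']$ deletes $v^1$ for each $v\notin W$.

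Let $U$ be a vertex cover of $G[W]$. For $v\in W\setminus U$, take the $c-1$ vertices $v^j$ with $j$ even. For every other $v$, take all $v^j\in W'$ with $j$ odd. There are $c$ of these if $v\in U$, and $c-1$ if $v\notin W$. The result is a vertex cover of $G'[W']$ of size $|U|+(c-1)M$.

Conversely, let $U'$ be a vertex cover of $G'[W']$. It contains at least $c-1$ vertices from the path of each $v$. Let $U$ be the set of $v\in W$ for which it contains at least $c$, so that $|U'|\ge|U|+(c-1)M$. For $v\in W\setminus U$, the set $U'$ contains no $v^j$ with $j$ odd, because the even vertices form the only cover of size $c-1$ of a path on $2c-1$ vertices. Hence $G$ has no edge inside $W\setminus U$, and $U$ covers $G[W]$.
\end{proof}

\subsection{Hard Instances with a Constant Number of Queues}

All constants in this subsection are absolute. We begin by amplifying the expansion in Theorem~\ref{thm:BY}.

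\begin{lemma}\label{lem:expander}
There is a constant $D$, divisible by $4$, such that for every sufficiently large $N$ there is a $D$-regular bipartite multigraph $H$, with both sides equal to $[N]$ and with $m=DN$ edges, that has the following properties.
\begin{enumerate}
\item Its edges are partitioned into a constant number of \emph{classes}, each of which is the graph of a strictly increasing partial map.
\item For every nonempty set $F$ of at most $m/32$ edges, some vertex is incident with at least one and at most $D/4$ edges of $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
Extend each $\psi_i$ and each $\psi_i^{-1}$ to all of $[N]$ by letting it fix the points outside its domain. Add $2d_0$ copies of the identity. Each of the resulting $4d_0$ functions is a union of at most two strictly increasing partial maps, which we call its pieces.

Let $P$ be the transition matrix of the walk that applies a uniformly random one of these functions. It is symmetric and its diagonal entries are at least $1/2$, so its eigenvalues are nonnegative. By Theorem~\ref{thm:BY}, its conductance is at least $\gamma_0/(4d_0)$. By Cheeger's inequality, there is a constant $T\ge1$ for which the second eigenvalue of $P^T$ is at most $1/8$.

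Let $D=(4d_0)^T$. For each $u\in[N]$ and each sequence of $T$ functions, join $u$ on the left to its image under that sequence on the right. The resulting multigraph $H$ has biadjacency matrix $DP^T$, so it is $D$-regular. Classify an edge by its sequence of functions and by the piece used at each step. This gives the first property.

For the second, suppose that every vertex touched by a nonempty set $F$ has more than $D/4$ edges of $F$. Let $X$ and $Y$ be the sets of touched vertices on the two sides, and let $g=\sqrt{|X||Y|}$. By the expander mixing lemma,
\[
Dg/4<|F|\le D\,(g^2/N+g/8).
\]
Hence $g>N/8$ and $|F|>m/32$.
\end{proof}

\paragraph{The distributions $\cD_0$ and $\cD_1$.}
As in~\cite{BOT02}, we compare a satisfiable linear system with one whose right-hand side is random. Our system is the transpose of the parity checks of an expander code~\cite{SipserS96} on $H$.

Fix a prime $q\ge\max\{D,81\}$. For each vertex $u$ of $H$, choose distinct elements $\alpha_{u,e}\in\F_q$ for the $D$ edges $e$ at $u$. An \emph{assignment} gives each of the $2N$ vertices $u$ a polynomial $f_u$ over $\F_q$ of degree less than $D/4$. A vector $b\in\F_q^{E(H)}$ specifies one equation for each edge $e=(u,v)$:
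\begin{equation}\label{eq:edge}
f_u(\alpha_{u,e})+f_v(\alpha_{v,e})=b_e.
\end{equation}
Let $\sat(b)$ be the largest number of these equations that one assignment satisfies.
\begin{itemize}
\item \textbf{Distribution} $\cD_0$: choose a uniformly random assignment and define $b$ by~\eqref{eq:edge}.
\item \textbf{Distribution} $\cD_1$: choose $b$ uniformly at random.
\end{itemize}

\begin{lemma}\label{lem:gap}
Under $\cD_0$, we always have $\sat(b)=m$. Under $\cD_1$, we have $\sat(b)<3m/4$ with probability at least $1-(2/3)^m$.
\end{lemma}
\begin{proof}
The first statement is immediate. For the second, there are $q^{2N\cdot D/4}=q^{m/2}$ assignments and at most $2^m$ sets of equations. By a union bound, $\Pr[\sat(b)\ge3m/4]\le q^{m/2}\,2^m\,q^{-3m/4}\le(2/3)^m$.
\end{proof}

\begin{lemma}\label{lem:indist}
An adaptive algorithm that reads at most $m/32$ coordinates of $b$ has the same output distribution under $\cD_0$ and $\cD_1$.
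\end{lemma}
\begin{proof}
The left-hand sides of~\eqref{eq:edge} are linear forms in the coefficients of the polynomials. Suppose that they satisfy a nontrivial linear relation whose support $F$ has size at most $m/32$. By Lemma~\ref{lem:expander}, some vertex $u$ meets between $1$ and $D/4$ edges of $F$. Restricting the relation to $f_u$ gives a nontrivial relation among the values of $f_u$ at $D/4$ or fewer distinct points. This is impossible, by interpolation.

Thus any $m/32$ or fewer coordinates of $b$ are independent and uniform under $\cD_0$, as they are under $\cD_1$. Each leaf of a decision tree of depth at most $m/32$ is then reached with the same probability under the two distributions. A randomized algorithm is a distribution over such trees.
\end{proof}

We turn the system into a graph by the reduction of Feige et al.~\cite{FGLSS96}. The \emph{nodes} of the graph $G$ are the triples $(e,f,f')$, where $e$ is an edge of $H$, and $f,f'$ are polynomials of degree less than $D/4$ for its left and right endpoints. Two nodes are adjacent if they give different polynomials to the same vertex of $H$. There are $M=mq^{D/2}$ nodes. We order them by the left endpoint of $e$, and break ties so that the nodes with the same $e$ are consecutive. The ordered graph $G$ does not depend on $b$. Let $W_b$ be the set of nodes $(e,f,f')$ that satisfy the equation of $e$. It contains exactly $q^{D/2-1}$ nodes for each $e$.

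\begin{lemma}\label{lem:fglss}
The graph $G$ is a $c$-queue graph for a constant $c$, and $\vc(G[W_b])=mq^{D/2-1}-\sat(b)$.
\end{lemma}
\begin{proof}
An independent set in $G[W_b]$ has at most one node for each $e$, and its nodes agree with a single assignment. Conversely, an assignment gives an independent set with one node for each equation that it satisfies. So the largest independent set has size $\sat(b)$, which gives the formula.

Define the \emph{type} of $(e,f,f')$ to be the class of $e$ together with $f$ and $f'$. There are constantly many types. Along the nodes of one type, taken in order, both the left and the right endpoints strictly increase. Label each edge $xy$ of $G$ by the type of $x$, the type of $y$, and a side of $H$ on which $x$ and $y$ have a common endpoint. Let $xy$ and $x'y'$ have the same label, and let $w\le w'$ be their respective common endpoints on that side. If $w=w'$, then $x=x'$ and $y=y'$. If $w<w'$, then $x<x'$ and $y<y'$. So the edges with any one label form a queue.
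\end{proof}

\subsection{Completing the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb} and of Theorem~\ref{thm:sep}(2)]
Apply Lemma~\ref{lem:unravel} to $G$. The resulting graph $G'$ has $M'=Cm$ vertices, where $C=(2c-1)q^{D/2}$ is an absolute constant. It has at most $2M'$ edges, so the array $A(G',W_b')$ has length at most $2kCm$. Given a large $n$, choose the largest $N$ with $2kCm\le n$. Then $m=(1-o(1))\,n/(2kC)$.

Pad the array to length $n$ by appending a decreasing sequence of fixed values that are lower than all the others. A copy of $\pi$ that used the padding would end in its lowest entry, which (R2) forbids. Finally, replace each value by its rank, and call the resulting permutation $A_b$. By Lemmas~\ref{lem:embed}, \ref{lem:unravel} and~\ref{lem:fglss},
\begin{equation}\label{eq:dist}
\dist_\pi(A_b)=am+\big(m-\sat(b)\big),\qquad\text{where } a=q^{D/2-1}-1+(c-1)q^{D/2}.
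\end{equation}

We check that each entry of $A_b$ depends on at most one coordinate of $b$. The horizontal positions of the points do not depend on $b$. For an edge $e$ of $H$, let $J_e\subseteq[M]$ be the interval formed by its nodes. The only points whose heights depend on $b$ are the points $z_w$ with $w\in J_e$ for some $e$, and these depend only on $b_e$. They lie in two horizontal strips, spanned by the heights $-J_e$ and $-M'-1-J_e$. The number of them in each strip does not depend on $b_e$, and all the strips are pairwise disjoint. So $b_e$ affects only the ranks of the points in the two strips of $e$. A query to $A_b$ can therefore be answered by reading at most one coordinate of $b$.

Let $\epsilon_0=1/(128C)$, so that $\epsilon_0n/k\le m/32$ for large $n$. By~\eqref{eq:dist} and Lemma~\ref{lem:gap}, $\dist_\pi(A_b)=am$ under $\cD_0$, while $\dist_\pi(A_b)>(a+1/4)m$ with probability $1-o(1)$ under $\cD_1$. An algorithm with additive error $\epsilon_0n/k$ therefore identifies each of the two distributions with probability at least $2/3-o(1)$. By Lemma~\ref{lem:indist}, it makes more than $m/32\ge\epsilon_0n/k$ queries.

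The same argument applies to a $(\delta,\delta+\epsilon)$-tolerant tester with $\delta=(a+1/16)/(2kC)$ and $\delta+\epsilon=(a+3/16)/(2kC)$.
\end{proof}

It remains to show that rigid patterns are abundant.

\begin{lemma}\label{lem:most}
A uniformly random pattern of length $k$ is rigid with probability $1-O(1/k)$. The permutation $\pi_0(i)=(10i+50)\bmod99$ of $\{0,\dots,98\}$ is rigid.
\end{lemma}
\begin{proof}
For a random pattern, take $s=8$. At most $k^4$ subsets of $[k]$ are unions of one or two intervals. For two such sets $S,S'$ of the same size $j$ with $9\le j\le k-9$, the probability that $\pi(S)=S'$ is $1/\binom kj\le1/\binom k9$. So (R1) fails with probability at most $k^8/\binom k9=O(1/k)$. Condition (R2) excludes constantly many events, each of probability $O(1/k)$. If (R3) fails, then $\pi$ is a union of $18$ decreasing subsequences. Such a pattern is determined by an $18$-coloring of its positions and an $18$-coloring of its values, so this has probability at most $18^{2k}/k!$.

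For $\pi_0$, take $s=4$ and $B=\{0,1,2,3,95,96,97,98\}$. The inverse is $\pi_0^{-1}(j)=(10j-5)\bmod99$. Condition (R2) holds because
\[
\pi_0(B)=\{10,20,\dots,80\},\qquad\pi_0^{-1}(B)=\{5,15,25,54,64,74,84,94\}.
\]
The eleven positions $5,6,\dots,14,24$ have values $1,11,\dots,91,92$, which gives (R3).

Suppose that $S$ violates (R1). View positions and values on a cycle of length $99$. The complement of a union of at most two arcs is again such a union, so we may assume that $5\le|S|\le49$. Then $S$ contains three consecutive positions. Their values are $y,y+10,y+20$ for some $y$, and two of these lie in the same arc of $\pi_0(S)$. So $\pi_0(S)$ contains ten consecutive values, and $S$ contains their positions $x,x+10,\dots,x+90$. An arc that avoids these ten positions has at most $9$ elements. The complement of $S$ thus has at most $18$ elements, a contradiction.
\end{proof}

\begin{remark}[Multiplicative approximation]
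Call $\pi$ \emph{simple} if it maps no interval of size between $2$ and $k-1$ onto an interval. The pattern $\pi_0$ is simple: such an interval would have size at least $11$, hence at least $95$ by (R1), and an entry outside it would violate (R2). For a simple rigid pattern, even constant-factor approximation needs polynomially many queries.

To see this, let $\sigma[\tau]$ be the permutation obtained by replacing each point of $\sigma$ with a tiny copy of $\tau$. A copy of a simple pattern in $\sigma[\tau]$ either lies in one block or has at most one point in each block. Hence $L_\pi(\sigma[\tau])=L_\pi(\sigma)L_\pi(\tau)$. Take the $j$-fold product of $A_b$ with itself, and let $n$ now denote its length. A query to it costs $j$ queries to $A_b$. The ratio between the values of $L_\pi$ under $\cD_0$ and $\cD_1$ is at least $(1+\Omega(1/k))^j$ with probability $1-o(1)$. So for every constant $K$ there is a constant $j$ such that a $K$-approximation needs $\Omega(n^{1/j})$ queries at these lengths, even with the promise $L_\pi\ge2^{-j}n$.
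\end{remark}

\begin{remark}[Few distinct values]
Repeating every entry of an array the same number of times multiplies $L_\pi$ by that number. So for a rigid $\pi$, Theorem~\ref{thm:lb} gives a lower bound of $\Omega(r/k)$ for arrays with $r$ distinct values, whenever $r$ is large and divides $n$. Testing such arrays takes only $r^{o(1)}$ queries~\cite{CMV26}.
\end{remark}

\section{Erasure-Resilient Pattern Freeness Tester}\label{sec:er}

Theorem~\ref{thm:sep}(1) follows from Theorem~\ref{thm:NV} and the lemma below. Filling each erased position with the nearest nonerased value creates no new copy of $\pi$, but finding that value may take many queries. We use a random substitute that can be found quickly.

\begin{lemma}\label{lem:er}
Let $\pi$ be any pattern. If $\pi$-freeness has an $(\epsilon/2)$-tester that makes $Q$ queries, then for every $\alpha$ it has an $\alpha$-erasure-resilient $\epsilon$-tester that makes $O(Q\log^2n/\epsilon)$ queries.
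\end{lemma}
\begin{proof}
Give each interval $I$ of the interval tree a sample of $\sigma=\lceil20\ell/\epsilon\rceil$ independent uniform indices from $I$. Samples are queried only when they are needed. Call $I$ \emph{live} if it contains a nonerased index that belongs to the sample of $I$ or of an ancestor of $I$. A live interval with more than one element has a live half, and a live singleton is nonerased.

If the root is not live, we accept. Otherwise, define $g(i)$ by walking down from the root to a singleton. If only one half of the current interval is live, move to it. If both are live, move to the first half if $i$ is at most its right endpoint, and to the second half otherwise. The map $g$ is nondecreasing, and all its values are nonerased indices. Computing $g(i)$ takes $O(\ell\sigma)$ queries. We run the given tester, with its error probability reduced to $1/10$, on the array $A'[i]=A[g(i)]$.

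The entries of a copy of $\pi$ have distinct values, so $g$ maps a copy in $A'$ to a copy among the nonerased entries of $A$. Hence $A'$ is $\pi$-free whenever $A$ has a $\pi$-free completion.

Now suppose that every completion of $A$ is $\epsilon$-far. Call a nonerased index \emph{lost} if it lies in some interval that is not live. Every other nonerased index satisfies $g(i)=i$. If a $\beta$ fraction of $I$ is nonerased, then $I$ fails to be live with probability at most $(1-\beta)^\sigma$. Since $\beta(1-\beta)^\sigma\le1/\sigma$, the expected number of lost indices is at most $\ell n/\sigma\le\epsilon n/20$. So with probability at least $9/10$, fewer than $\epsilon n/2$ indices are lost.

Assume that this happens. Constant arrays are $\pi$-free, so $A$ has at least $\epsilon n$ nonerased entries, and the root must be live. Moreover, $A'$ differs from a completion of $A$ in fewer than $\epsilon n/2$ places, so it is $(\epsilon/2)$-far. Overall, we reject with probability at least $4/5$.
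\end{proof}

\section{Algorithms for Monotone Patterns on Grids}\label{sec:alg}

This section proves Theorem~\ref{thm:alg}. Fix $f:[n]^d\to\R$, and recall that $x\prec y$ means that $x\le y$ and $f(x)>f(y)$.

\subsection{Reduction to Maximum Matching}

Order the set $\mathcal P=[n]^d\times[h]$ by putting $(x,i)\le(y,j)$ when $x\preceq y$ and $i\le j$. Let $\Gamma$ be the bipartite graph with a copy of $\mathcal P$ on each side, in which $(x,i)$ on the left is joined to $(y,j)$ on the right when $(x,i)<(y,j)$. The following identity is classical (see Saks~\cite{Saks79}), and we include its short proof.

\begin{claim}\label{clm:width}
$L_h(f)=hn^d-\nu(\Gamma)$.
\end{claim}
\begin{proof}
Matchings of size $\mu$ in $\Gamma$ correspond to partitions of $\mathcal P$ into $hn^d-\mu$ chains. By Dilworth's theorem, $hn^d-\nu(\Gamma)$ is the size of a largest antichain in $\mathcal P$. The elements of an antichain have distinct first coordinates, and their second coordinates strictly decrease along any $\prec$-chain. So the first coordinates form a set with no $\prec$-chain of $h+1$ points. Conversely, given such a set, pair each of its points $x$ with the number of points in a longest $\prec$-chain in the set that starts at $x$. These pairs form an antichain.
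\end{proof}

\subsection{Sparsification}

A \emph{box} is a product of $d$ intervals of the interval tree. Each grid point lies in at most $\Lambda=\ell^d$ boxes. Set
\[
\theta=\frac{\epsilon}{12h^2\Lambda},\qquad\gamma=\frac{\theta\epsilon}{4h}.
\]
For each box $R$, fix a graph $X_R$ on its points, of degree $\gamma^{-O(1)}$, in which any two disjoint sets of at least $\gamma|R|$ points each are joined by an edge. By the expander mixing lemma, a power of a constant-degree expander with exponent $O(\log(1/\gamma))$ has this property. If $\gamma|R|\le1$, the property means that $X_R$ is complete.

Let $\Gamma'$ consist of those edges $(x,i)(y,j)$ of $\Gamma$ for which $x=y$ or $xy$ is an edge of some $X_R$. Its maximum degree is at most $\Delta=h(1+\Lambda\gamma^{-O(1)})=(\log n)^{O(d)}$. The graphs $X_R$ do not depend on $f$, so the neighbors of a vertex in $\Gamma'$ can be listed with $O(\Delta)$ queries to $f$.

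\begin{lemma}\label{lem:sparsify}
$\nu(\Gamma')\ge\nu(\Gamma)-\epsilon n^d/2$.
\end{lemma}
\begin{proof}
Fix a maximum matching of $\Gamma$, and keep its edges with $x=y$. Group the other edges $(x,i)(y,j)$ by the triple $(R,i,j)$, where $R$ is the smallest box that contains $x$ and $y$. We replace each group with a matching of $\Gamma'$ that uses only endpoints of that group. If $\theta|R|<1$, then $X_R$ is complete and we keep the group as it is. So assume that $\theta|R|\ge1$.

In each coordinate, either the side of $R$ is a single point, or every edge of the group has $x$ in the first half of that side and $y$ in the second half. Hence $x\le y'$ for any two edges $(x,i)(y,j)$ and $(x',i)(y',j)$ of the group. Sort the group so that $f(x)$ is nonincreasing. If the first of these two edges precedes the second, then $f(x)\ge f(x')>f(y')$. So $x\prec y'$, and $(x,i)(y',j)$ is an edge of $\Gamma$.

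Cut the sorted group into consecutive blocks of $\lceil\theta|R|\rceil\le2\theta|R|$ edges, discarding a remainder of fewer than $\theta|R|$ edges. For each block except the last, take a maximal matching in $\Gamma'$ between its left endpoints and the right endpoints of the next block. These two sets have the same size and are completely joined in $\Gamma$. By the choice of $X_R$, fewer than $\gamma|R|$ vertices stay unmatched on each side.

A group with $\mu$ edges has at most $\mu/(\theta|R|)$ blocks. Counting the remainder and the last block, it therefore loses at most $3\theta|R|+\gamma\mu/\theta$ edges. There are at most $h^2$ groups for each box, the sizes of all boxes sum to at most $\Lambda n^d$, and the matching has at most $hn^d$ edges. The total loss is at most
\[
3\theta h^2\Lambda n^d+(\gamma/\theta)\,hn^d=\epsilon n^d/2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
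The graph $\Gamma'$ has $2hn^d$ vertices. Apply Theorem~\ref{thm:YYI} to it with $\eta=\epsilon/(4h)$. With probability at least $2/3$, this gives an estimate $\hat\nu$ within $\epsilon n^d/2$ of $\nu(\Gamma')$. Output $hn^d-\hat\nu$. By Claim~\ref{clm:width} and Lemma~\ref{lem:sparsify}, the error is at most $\epsilon n^d$. For constant $d,h,\epsilon$, the number of queries to $f$ is $\Delta^{O(h^2/\epsilon^2)}=(\log n)^{O(dh^2/\epsilon^2)}$.
\end{proof}

\end{document}
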